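\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newenvironment{prf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\bf Global Well-Posedness of the 3D Viscous Primitive Equations over a Rough Bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 3D viscous Primitive Equations with physical boundary conditions are proved to be globally well posed over an arbitrary H\"older continuous bottom of positive depth. The H\"older exponent may be as small as one likes, and neither the data nor the roughness need be small. The solutions have a global attractor whose Hausdorff and fractal dimensions in $H^1$ are finite. Earlier well-posedness theorems, including the local ones, rest on $H^2$ regularity and need a bottom with at least two derivatives. In place of $H^2$ estimates we use an $L^2$ bound on the time derivative, which makes the dissipation uniformly small on short time intervals. It is combined with a new $L^\infty$ estimate on such intervals that involves no derivative of the depth.
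\end{abstract}

\section{Introduction}
\label{s:intro}

Let $D\subset\R^2$ be a bounded smooth domain, and let the depth $h$ satisfy
\begin{equation}
\label{e:h}
h\in C^\beta(\overline D)\ \text{ for some }\beta\in(0,1),\qquad h\ge h_0>0.
\end{equation}
In the basin $\Omega=\{(x,z):x\in D,\ -h(x)<z<0\}$ we study the viscous Primitive Equations (PEs) of the ocean.

\noindent{\em Horizontal momentum:}
\[ v_t+(v\cdot\nabla)v+wv_z+\nabla p+fv^\perp-\nu_1\Delta v-\mu_1v_{zz}=0. \]
{\em Hydrostatic balance and incompressibility:}
\[ p_z+\theta=0,\qquad \nabla\cdot v+w_z=0. \]
{\em Temperature:}
\[ \theta_t+v\cdot\nabla\theta+w\theta_z-\nu_2\Delta\theta-\mu_2\theta_{zz}=Q. \]
Here $v=(v_1,v_2)$ and $w$ are the horizontal and vertical velocities, $v^\perp=(-v_2,v_1)$, $p$ is the pressure and $\theta$ is the temperature. The operators $\nabla$ and $\Delta$ act on $x$, while $\nabla_3$ and $\Delta_3$ act on $(x,z)$. The Coriolis parameter $f$ is a smooth function on $\overline D$, and the heat source $Q\in L^\infty(\Omega)$ does not depend on time. The constants $\nu_i,\mu_i$ are positive. After rescaling the variables and the unknowns we may take $\nu_1=\mu_1=1$.

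Write $\Gamma_u$, $\Gamma_b$ and $\Gamma_s$ for the surface, the bottom and the side wall. With constants $\alpha_1\ge0$ and $\alpha_2>0$, the physical boundary conditions are
\begin{equation}
\label{e:bc}
\begin{aligned}
&\text{on }\Gamma_u:&& v_z+\alpha_1v=0,\quad w=0,\quad \mu_2\theta_z+\alpha_2\theta=0,\\
&\text{on }\Gamma_b:&& v=0,\quad w=0,\quad\text{no heat flux},\\
&\text{on }\Gamma_s:&& v=0,\quad\text{no heat flux}.
\end{aligned}
\end{equation}
The flux condition is understood variationally, since $\Gamma_b$ may have no normal vector. Put
\[ w(v)=\int_z^0\nabla\cdot v\,dz',\quad \bv=(v,w(v)),\quad
\Theta=\int_z^0\theta\,dz',\quad m(v)=\int_{-h}^0v\,dz . \]
Then $p=p_s(x,t)+\Theta$, and the system becomes
\begin{gather}
\label{e:v}
v_t-\Delta_3v+(\bv\cdot\nabla_3)v+fv^\perp+\nabla\Theta+\nabla p_s=0,\qquad\nabla\cdot m(v)=0,\\
\label{e:t}
\theta_t-\nu_2\Delta\theta-\mu_2\theta_{zz}+\bv\cdot\nabla_3\theta=Q .
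\end{gather}

Lions, Temam and Wang \cite{LTW} formulated this problem and constructed weak solutions. Local strong solutions were obtained in \cite{GMR,TZ}. For a flat, stress-free bottom, Cao and Titi \cite{CT} and Kobelkov \cite{Kob} showed that strong solutions are global. The work closest to ours is that of Kukavica and Ziane \cite{KZ}, who proved global regularity with the no-slip condition and a smooth variable depth. The later $L^p$ and $L^\infty$ theories \cite{HK,GGHHK} admit rougher initial data but concern flat layers. The recent paper \cite{WZ}, which treats topography with partial heat diffusion, assumes $h\in C^3$. For a flat bottom, the global attractor was constructed in \cite{J07}, and its dimension was shown to be finite in \cite{JT,J15}.

The sea floor, however, is not smooth. It is commonly modelled by a self-affine surface, which is H\"older continuous and nowhere differentiable \cite{GJ}. Even a piecewise linear bottom has re-entrant edges along its ridges, and there $H^2$ regularity fails already for the Laplacian. Weak solutions can be constructed in non-smooth basins, see e.g. \cite{AG}. But we know of no well-posedness theorem for a general Lipschitz bottom, even for a short time. There are two obstacles. The known global estimates control the pressure through the stress on the bottom, that is, through a trace of $\nabla_3v$. Also, the term $wv_z$ loses a derivative, which is usually recovered from bounds on second derivatives up to the boundary.

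In this article we solve the problem for every depth satisfying \eqref{e:h}. Our main result, Theorem~\ref{t:main}, gives a unique global bounded solution for all bounded $H^1$ data whose transport $m(v_0)$ is H\"older continuous. This class of data is preserved by the flow, and the bounds depend on $h$ only through $h_0$, $\beta$ and $\|h\|_{C^\beta}$. Theorem~\ref{t:dim} gives a global attractor of finite dimension. We do not treat a vanishing depth, a rough side wall, or uniqueness for general $L^2$ data.

The guiding idea comes from Ju \cite{J15}. Differentiation in time respects the boundary conditions, so $(v_t,\theta_t)$ can be bounded in $L^2$ when higher spatial estimates are out of reach. Such a bound makes the dissipation integrals {\em uniformly} small on short intervals, and this smallness can take the place of $H^2$ bounds. In \cite{J15} the idea is applied on the attractor of a problem already known to be well posed. Here it gives well-posedness itself, through the following cycle. On an interval of small dissipation the solution is bounded. A bounded solution has its time derivative bounded in $L^2$. This in turn prevents the next interval of small dissipation from being too short.

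The first step of the cycle is the main new estimate. As in \cite{CT}, we remove the pressure by subtracting a field $g$ that does not depend on $z$. Our $g$ solves the heat equation on $D$ forced by $-\nabla p_s$. We estimate it from the constraint $\nabla\cdot m(v)=0$, averaging $v-g$ over layers that approach the bottom without touching it. The bottom stress therefore never appears. We also borrow De Giorgi's truncation method, Ladyzhenskaya's use of the time derivative in non-smooth domains \cite{L69}, and the short trajectories of \cite{MP}. Our uniqueness proof splits the velocity into a small bounded part and a vertically regular part, a device due to \cite{KPRZ,LT}.

Section~\ref{s:pre} fixes the notation and collects the basic bounds. Section~\ref{s:t} proves uniqueness and the bound on the time derivative for bounded solutions. Section~\ref{s:eps} contains the $L^\infty$ estimate. In Section~\ref{s:uc} we close the cycle and prove the main theorem, and Section~\ref{s:dim} deals with the attractor.

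\section{Preliminaries}
\label{s:pre}

A constant is called {\em structural} if it depends only on $D,\beta,h_0,\nu_2,\mu_2,\alpha_2$ and on upper bounds for $\|h\|_{C^\beta}$, $\|f\|_\infty$, $\|Q\|_\infty$ and $\alpha_1$. The constants $c,C$ are structural unless a further dependence is stated.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ or $L^q(D)$, and $\|\cdot\|_{L^q}$ for a norm in space and time. The norm on a water column is
\[ [\phi]_q(x)=\Big(\int_{-h(x)}^0|\phi(x,z)|^q\,dz\Big)^{1/q}. \]
We fix $\varrho\in C_c^\infty(-h_0,0)$ with $\int\varrho\,dz=1$.

Let $W$ be the space of functions on $\Omega$ whose extension by zero lies in $H^1(\R^2\times(-\infty,0))$. Define
\[ V_1=\{v\in W^2:\nabla\cdot m(v)=0\},\qquad V_2=H^1(\Omega),\qquad V=V_1\times V_2, \]
and let $H$ be the closure of $V$ in $L^2(\Omega)^3$. The norms of $V_1$ and $V_2$ are given by the forms
\begin{align*}
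a_1(v,\phi)&=\int_\Omega\nabla_3v:\nabla_3\phi+\alpha_1\int_{\Gamma_u}v\cdot\phi,\\
a_2(\theta,\eta)&=\int_\Omega(\nu_2\nabla\theta\cdot\nabla\eta+\mu_2\theta_z\eta_z)+\alpha_2\int_{\Gamma_u}\theta\eta .
\end{align*}
Integration along vertical lines shows that they are equivalent to the $H^1$ norm, with structural constants.

If $\phi\in W$, then $[\phi]_2\in H_0^1(D)$ and $|\nabla[\phi]_2|\le[\nabla\phi]_2$. Ladyzhenskaya's inequality in the plane thus gives
\begin{equation}
\label{e:lad}
\|[\phi]_2\|_4^2\le C\|\phi\|_2\|\nabla\phi\|_2,\qquad\phi\in W .
\end{equation}
For $v\in V_1$ we may compute $w(v)$ from either end of the column, so
\begin{equation}
\label{e:w}
|w(v)|\le C\min(|z|,z+h)^{1/2}[\nabla v]_2 .
\end{equation}
For $\lambda>1$ the field $\lambda v(x,\lambda z)$ lies in $V_1$, has the same transport as $v$, and vanishes near $\Gamma_b$. It tends to $v$ in $V_1$ as $\lambda\to1$. Integrating by parts for these fields and passing to the limit, we get
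\begin{equation}
\label{e:div}
\int_\Omega\bv\cdot\nabla_3\eta=0,\qquad v\in V_1,\quad\eta\in H^1(\Omega).
\end{equation}

\begin{defn}
A {\em bounded solution} on $[0,T]$ is a pair
\[ U=(v,\theta)\in C([0,T];H)\cap L^2(0,T;V)\cap L^\infty(\Omega\times(0,T)) \]
with $U_t\in L^2(0,T;V')$ such that, for a.e. $t$ and all $(\phi,\eta)\in V$,
\begin{align*}
\langle v_t,\phi\rangle+a_1(v,\phi)&=\int_\Omega\big(v\cdot(\bv\cdot\nabla_3)\phi+\Theta\,\nabla\cdot\phi-fv^\perp\cdot\phi\big),\\
\langle\theta_t,\eta\rangle+a_2(\theta,\eta)&=\int_\Omega\big(\theta\,\bv\cdot\nabla_3\eta+Q\eta\big).
\end{align*}
When $h$ is smooth, a {\em strong solution} is a solution of \eqref{e:bc}--\eqref{e:t} in the class $C([0,T];V)\cap L^2(0,T;H^2(\Omega))$.
\end{defn}

For a strong solution, $[\nabla_3U]_2\in L^4(D\times(0,T))$. Hence every term of \eqref{e:v} and \eqref{e:t} is square integrable. From the theory of the PEs we need only the following local result of Temam and Ziane \cite[Section 3]{TZ}.

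\begin{thrm}
\label{t:loc}
Suppose that $h\in C^\infty(\overline D)$ is positive, $\partial h/\partial n=0$ on $\partial D$, and $\alpha_1>0$. Each $U_0\in V$ is the initial value of a unique strong solution on an interval $[0,T]$. For fixed $h$ and fixed coefficients, $T>0$ depends only on a bound for $\|U_0\|_V$.
\end{thrm}

We next introduce cut-off functions. Let $0<a\le a_0:=\min(1,h_0/10)$. Mollifying an extension of $h$ at the scale $ca^{1/\beta}$ gives smooth functions $h_a$, bounded in $C^\beta$, with $|h-h_a|\le a$ and $|\nabla^jh_a|\le C_ja^{1-j/\beta}$ for $j\ge1$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$, and put
\[ \rho_a(x,z)=\chi(-z/a)\,\chi\big((z+h_a(x))/a\big). \]
Then $\rho_a=0$ where $\min(|z|,z+h)\le a$, and $\rho_a=1$ where $\min(|z|,z+h)\ge4a$. Moreover,
\begin{equation}
\label{e:rho}
|\partial_z\rho_a|\le Ca^{-1},\qquad|\nabla_3^j\rho_a|\le Ca^{-j/\beta},\quad j=1,2 .
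\end{equation}

For $\eta\in H^1(\Omega)$ we have $\|(1-\rho_a)\eta\|_2\le Ca^{1/2}\|\eta\|_{H^1}$, while $\rho_a\eta$ extends by zero to $D\times\R$ with $H^1$ norm at most $Ca^{-1/\beta}\|\eta\|_{H^1}$. It follows that the embedding $V\subset H$ is compact. Interpolating $(\rho_{a/2}-\rho_a)\eta$ between $L^2$ and $L^6$ and summing over dyadic $a$, we also find that $H^1(\Omega)\subset L^{r_0}(\Omega)$ for a structural $r_0>2$. So there is a structural $r_1>2$ such that, on time intervals of length at most $1$,
\begin{equation}
\label{e:sob}
\|\xi\|_{L^{r_1}}^2\le CE(\xi),\qquad E(\xi):=\sup_t\|\xi\|_2^2+\int\|\nabla_3\xi\|_2^2\,dt .
\end{equation}
If $\xi$ takes values in $W$, then \eqref{e:sob} holds with $r_1=10/3$. We use De Giorgi's lemma in the following form.

\begin{lemm}
\label{l:dg}
Let $T\le1$, $L\ge1$, and let $\psi\ge0$ satisfy $E(\psi)\le L$ on $[0,T]$. Suppose that for each $\lambda\ge L$ the function $\xi=(\psi-\lambda)_+$ satisfies
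\[ \ddt\|\xi\|_2^2+c\|\nabla_3\xi\|_2^2\le\int_{\{\xi>0\}}\omega\psi^2 . \]
Assume either that $\|\omega\|_{L^\infty}\le L$, or that $\|\omega\|_{L^4}\le L$ and all these $\xi$ take values in $W$. Then $\psi\le C(L,\tau)$ for $t\ge\tau>0$. If also $\psi(0)\le L$, then $\psi\le C(L)$ on $[0,T]$.
\end{lemm}

\begin{prf}
Put $\xi_n=(\psi-(2-2^{-n})\lambda)_+$, and let $E_n$ be $E(\xi_n)$ on $[(1-2^{-n})\tau,T]$. Over this interval the set $\{\xi_{n+1}>0\}$ has measure at most $4^{n+1}\lambda^{-2}E_n$, and on this set $\psi\le2^{n+3}\xi_n$. Integrate the inequality for $\xi_{n+1}$ from a starting time between $(1-2^{-n})\tau$ and $(1-2^{-n-1})\tau$, and average over that time. H\"older's inequality and \eqref{e:sob} give
\[ E_{n+1}\le C(L,\tau)\,16^n\lambda^{-2\kappa}E_n^{1+\kappa}, \]
where $\kappa=1-2/r_1$ in the first case and $\kappa=3/20$ in the second. Thus $E_n\to0$ if $\lambda$ is large in terms of $L$ and $\tau$. If $\psi(0)\le L$, we integrate from $t=0$ instead.
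\end{prf}

\begin{lemm}
\label{l:basic}
Let $U$ be a bounded solution, or a strong solution with $\theta(0)\in L^\infty$. There is $K$, depending only on a bound for $\|v(0)\|_2+\|\theta(0)\|_\infty$, such that
\begin{equation}
\label{e:K}
\|v(t)\|_2+\|\theta(t)\|_\infty\le K,\qquad\int_I\|U\|_V^2\,dt\le K
\end{equation}
for all $t$ and all intervals $I$ of length at most $1$. After a time depending on the same bound, \eqref{e:K} holds with a structural constant $K_*$.
\end{lemm}

\begin{prf}
By \eqref{e:div},
\begin{equation}
\label{e:en}
\ddt\|\theta\|_2^2+\|\theta\|_{V_2}^2\le C,\qquad\ddt\|v\|_2^2+\|v\|_{V_1}^2\le C\|\theta\|_2^2 .
\end{equation}
This gives all the claims with $\|\theta\|_2$ in place of $\|\theta\|_\infty$. Now test the temperature equation with $(|\theta|-\lambda)_+\operatorname{sgn}\theta$, where $\lambda\ge1$. The transport term vanishes by \eqref{e:div}, and the surface term has the right sign. So Lemma~\ref{l:dg} applies to $\psi=|\theta|$, with $\omega=2\|Q\|_\infty$, on every interval of length at most $1$.
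\end{prf}

\section{Uniqueness and the Bound for $(\partial_tv,\partial_t\theta)$}
\label{s:t}

In this section $h$ satisfies only \eqref{e:h}. We consider bounded solutions on $[0,T]$ with $|U|\le M$. Constants may depend on $M$ and on an upper bound for $T$. From \eqref{e:en} and the equations,
\begin{equation}
\label{e:dual}
\int_0^T\big(\|U\|_V^2+\|U_t\|_{V'}^2\big)\,dt\le C .
\end{equation}
We first show that $v_z$ is regular away from the surface and the bottom.

\begin{lemm}
\label{l:vz}
If $v(0)\in V_1$, then
\[ \sup_t\|\rho_av_z\|_2^2+\int_0^T\|\nabla_3(\rho_av_z)\|_2^2\,dt\le C(a)\big(1+\|v(0)\|_{V_1}^2\big). \]
\end{lemm}

\begin{prf}
Write $\rho=\rho_a$ and $\partial^\eps\phi=\eps^{-1}(\phi(x,z+\eps)-\phi(x,z))$. For $0<\eps<a$ let $\psi=\partial^\eps v$. The field $-\partial^{-\eps}(\rho^2\psi)$ lies in $W^2$ and has zero transport, so it is an admissible test function. It gives
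\[ \frac12\ddt\|\rho\psi\|_2^2+\int\nabla_3\psi:\nabla_3(\rho^2\psi)=I_1+I_2+I_3, \]
where
\begin{gather*}
I_1=\int v(x,z+\eps)\cdot(\partial^\eps\bv\cdot\nabla_3)(\rho^2\psi),\qquad
I_2=\int\partial^\eps\Theta\,\nabla\cdot(\rho^2\psi),\\
I_3=\int\psi\cdot(\bv\cdot\nabla_3)(\rho^2\psi)=\int\rho|\psi|^2\,\bv\cdot\nabla_3\rho .
\end{gather*}
Since $w_z=-\nabla\cdot v$, the $L^2$ norm of $\partial^\eps\bv$ on the support of $\rho$ is at most $C\|v\|_{V_1}$. Also $|\partial^\eps\Theta|\le M$. In $I_3$ we write $w=\nabla\cdot\int_z^0v\,dz'$ and integrate by parts in $x$, noting that $\int_z^0v\,dz'$ is bounded. We obtain
\[ |I_1|+|I_2|+|I_3|\le C(a)\big(1+\|v\|_{V_1}\big)\big(\|v\|_{V_1}+\|\rho\nabla_3\psi\|_2\big). \]
Therefore $\ddt\|\rho\psi\|_2^2+\|\rho\nabla_3\psi\|_2^2\le C(a)(1+\|v\|_{V_1}^2)$. Integrate in time, use \eqref{e:dual}, and let $\eps\to0$.
\end{prf}

\begin{thrm}
\label{t:uniq}
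Let $U^1,U^2$ be solutions bounded by $M$, with $\|v^1(0)\|_{V_1}\le L$. Then $Z=U^1-U^2$ satisfies
\begin{equation}
\label{e:lip}
\|Z(t)\|_2^2+\int_{t'}^t\|Z\|_V^2\le C(L)\|Z(t')\|_2^2,\qquad0\le t'\le t\le T .
\end{equation}
In particular, a bounded solution with initial value in $V$ is unique.
\end{thrm}

\begin{prf}
Write $Z=(u,\eta)$ and $\bu=(u,w(u))$. By \eqref{e:div},
\begin{align*}
\frac12\ddt\|u\|_2^2+\|u\|_{V_1}^2&=\int v^1\cdot(\bu\cdot\nabla_3)u+\int(\Theta^1-\Theta^2)\nabla\cdot u\\
&\le\int w(u)\,v^1\cdot u_z+C\|Z\|_2\|u\|_{V_1}.
\end{align*}
Split $v^1=(1-\rho_a)v^1+\rho_av^1$. The first part is confined to two thin layers, so \eqref{e:w} gives
\[ \Big|\int w(u)(1-\rho_a)v^1\cdot u_z\Big|\le Ca\|u\|_{V_1}^2 . \]
Fix $a$ so that $Ca\le1/8$. In the second part we integrate by parts in $z$. By \eqref{e:w} and \eqref{e:lad},
\begin{align*}
\Big|\int w(u)\rho_av^1\cdot u_z\Big|
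&\le C\|u\|_2\|u\|_{V_1}+C\int_D[\nabla u]_2[\rho_av^1_z]_2[u]_2\\
&\le\frac18\|u\|_{V_1}^2+C\big(1+\|\rho_av_z^1\|_2^2\|\nabla(\rho_av_z^1)\|_2^2\big)\|u\|_2^2 .
\end{align*}
For the temperature, $\frac12\ddt\|\eta\|_2^2+\|\eta\|_{V_2}^2=\int\theta^1\bu\cdot\nabla_3\eta$. Hence
\[ \ddt\|\eta\|_2^2+\|\eta\|_{V_2}^2\le C_1\|u\|_{V_1}^2 . \]
The quantity $Y=(C_1+1)\|u\|_2^2+\|\eta\|_2^2$ therefore satisfies
\begin{equation}
\label{e:Y}
Y'+\|Z\|_V^2\le k(t)Y,\qquad\int_0^Tk\,dt\le C(L),
\end{equation}
where the bound on $k$ comes from Lemma~\ref{l:vz}. Gronwall's lemma gives \eqref{e:lip}.
\end{prf}

The next theorem corresponds to \cite[Theorem 3.1]{J15}. There, the time average of $\|U_t\|_2^2$ is obtained from $H^2$ estimates. We start from the weaker bound \eqref{e:dual}.

\begin{thrm}
\label{t:t}
Let $U$ be a solution bounded by $M$, and let $0<\tau\le T$. Then $U\in C((0,T];V)$ and
\[ \sup_{\tau\le t\le T}\|U\|_V+\operatorname*{ess\,sup}_{\tau\le t\le T}\|U_t\|_2+\int_\tau^T\|U_t\|_V^2\,dt\le C(\tau). \]
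\end{thrm}

\begin{prf}
By \eqref{e:dual} there is $t_0\in(0,\tau/4)$ with $\|U(t_0)\|_V^2\le C/\tau$. Apply \eqref{e:Y} on $[t_0,T-\eps]$ to $U^1=U$ and $U^2=U(\cdot+\eps)$, and divide by $\eps^2$. Thus $Z$ now stands for a difference quotient in time, and $\int\|Z\|_{V'}^2\,dt\le C$ by \eqref{e:dual}. Since $Y\le C\|Z\|_V\|Z\|_{V'}$, Young's inequality gives
\[ \ddt\big((t-t_0)^2Y\big)+\frac12(t-t_0)^2\|Z\|_V^2\le k\,(t-t_0)^2Y+C\|Z\|_{V'}^2 . \]
Apply Gronwall's lemma and let $\eps\to0$. This proves the two bounds for $U_t$ on $[\tau/2,T]$. Together with \eqref{e:dual}, they bound $U$ in $H^1(\tau/2,T;V)\subset C([\tau/2,T];V)$.
\end{prf}

\section{Boundedness on Intervals of Small Dissipation}
\label{s:eps}

Let $T\le1$ and $D_T=D\times(0,T)$. Fix exponents
\begin{equation}
\label{e:exp}
0<\sigma\le\sigma_0:=\frac\beta{64},\qquad q=\frac4\sigma,\qquad r=\frac4{1-\sigma}.
\end{equation}
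Constants in this section may depend on $\sigma$, but not on $T$. We begin with linear estimates in two space dimensions.

Extend functions on $D_T$ by zero to $\R^2\times(-\infty,T)$. For $0<s<1$, let $N^s_l$ be the parabolic Nikolskii space with norm
\[ \|X\|_{s,l}=\|X\|_{L^l}+\sup_{x'\in\R^2,\ t'>0}\frac{\|X(\cdot+x',\cdot-t')-X\|_{L^l}}{(|x'|+\sqrt{t'})^s}. \]
The elements of $N^s_\infty$ are H\"older continuous and vanish on the parabolic boundary. Functions of $C^s(\overline D)$ are multipliers of $N^s_l$, and there are the standard embeddings $N^{2\sigma}_\infty\subset N^{2\sigma}_q\subset N^\sigma_\infty$. Let $\cW_l$ be the space of functions that vanish for $t=0$ and on $\partial D$, with norm $\|X_t\|_{L^l}+\|\nabla^2X\|_{L^l}$.

Denote by $\cH F$ the solution of $X_t-\Delta X=F$ in $D_T$ with zero initial and boundary values. Its kernel $\Gamma(x,x',t)$ obeys the usual Gaussian bounds \cite[Chapter IV]{LSU}. In particular, a derivative of $\Gamma$ of parabolic order $j\le3$ is $O(d^{-2-j})$, where $d=|x-x'|+\sqrt t$. Let $1<l_1\le l\le\infty$, $j\in\{0,1\}$, and $s=2-j-4/l_1+4/l$. Then
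\begin{equation}
\label{e:heat}
\begin{aligned}
\|\cH\nabla^jF\|_{L^l}&\le C\|F\|_{L^{l_1}}&&\text{if }s=0,\ l<\infty,\\
\|\cH\nabla^jF\|_{s,l}&\le C\|F\|_{L^{l_1}}&&\text{if }0<s<1 .
\end{aligned}
\end{equation}
The first line is the Hardy--Littlewood--Sobolev inequality in parabolic dimension $4$. The second is Young's inequality applied to differences of the kernel.

A field on $D$ is called {\em solenoidal} if it is orthogonal to all gradients.

\begin{lemm}
\label{l:stokes}
Let $1<l<\infty$ and $b=h_a$. Let $\cE$ be a first order differential operator on $D$ with bounded coefficients. If $T$ is small in terms of $l$, $a$ and the coefficients of $\cE$, then for each $F\in L^l(D_T)$ the system
\[ \Psi_t-\Delta\Psi+\cE\Psi+b\nabla\pi=F,\qquad\nabla\cdot\Psi=0 \]
has a unique solution $(\Psi,\nabla\pi)\in\cW_l\times L^l$. It satisfies $\|\Psi\|_{\cW_l}+\|\nabla\pi\|_{L^l}\le C(l)\|F\|_{L^l}$, where $C(l)$ does not depend on $a$ or $\cE$.
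\end{lemm}

\begin{prf}
For $b=1$ and $\cE=0$ this is the maximal $L^l$ regularity of the Stokes system \cite{GS}. By the method of continuity it suffices to prove the a priori estimate. The argument below is uniform along the segment from $(1,0)$ to $(b,\cE)$.

Choose $\pi_0$ so that $F-b\nabla\pi_0$ is solenoidal. For this Neumann problem $\|\nabla\pi_0\|_l\le C\|F\|_l$, where $C$ depends on $b$ only through its upper and lower bounds and its modulus of continuity \cite{BW}. So we may assume that $F$ is solenoidal and that $\pi$ has mean zero.

For $\phi\in L^{l'}(D)$ of mean zero, solve $-\nabla\cdot(b\nabla\zeta)=\phi$ with $\partial\zeta/\partial n=0$. Then $\|\zeta\|_{W^{2,l'}}\le C(a)\|\phi\|_{l'}$. Testing the system with $\nabla\zeta$ gives $\int\pi\phi=\int(\Delta\Psi-\cE\Psi)\cdot\nabla\zeta$. After one integration by parts,
\[ \|\pi\|_l\le C(a,\cE)\big(\|\nabla\Psi\|_l+\|\nabla\Psi\|_{L^l(\partial D)}\big). \]
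The trace and interpolation inequalities, with $\|\Psi\|_{L^l}\le T\|\Psi_t\|_{L^l}$, now show that
\[ \|\pi\nabla b\|_{L^l}+\|\cE\Psi\|_{L^l}\le\big(\eps+C(\eps,a,\cE)T\big)\|\Psi\|_{\cW_l} \]
for every $\eps>0$. Apply the Stokes estimate to $\Psi_t-\Delta\Psi+\nabla(b\pi)=F-\cE\Psi+\pi\nabla b$ and absorb these two terms.
\end{prf}

The next lemma replaces the usual pressure estimates.

\begin{lemm}
\label{l:g}
There is $T_0>0$, depending only on $\sigma$ and structural quantities, with the following property. Let $T\le T_0$, $g\in\cW_2$ and $R\in N^{2\sigma}_q$. If $g_t-\Delta g$ is a gradient and $hg+R$ is solenoidal, then
\[ \|g\|_{2\sigma,q}\le C\|R\|_{2\sigma,q}. \]
\end{lemm}

\begin{prf}
{\bf Step 1}. Let $b=h_a$, with $a$ to be fixed later. For $F\in L^{q'}$, Lemma~\ref{l:stokes} solves the backward problem
\[ -\Psi_t-\Delta\Psi+b\nabla\pi=F,\qquad\nabla\cdot\Psi=0,\qquad\Psi|_{\partial D}=0,\qquad\Psi(T)=0 . \]
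The formula $\iint\cS X\cdot F=\iint bX\cdot\nabla\pi$ defines an operator $\cS$ on $L^q$, bounded independently of $a$. We claim that for $\tilde g\in\cW_2$,
\begin{equation}
\label{e:S}
\tilde g_t-\Delta\tilde g\ \text{ a gradient},\quad b(\tilde g-X)\ \text{ solenoidal}\quad\Longrightarrow\quad\tilde g=\cS X .
\end{equation}
Indeed, for $F\in L^2$,
\[ \iint\tilde g\cdot F=\iint(\tilde g_t-\Delta\tilde g)\cdot\Psi+\iint b\tilde g\cdot\nabla\pi=\iint bX\cdot\nabla\pi . \]

Now let $X\in\cW_q$. By Lemma~\ref{l:stokes} with $\cE\Psi=\Delta\Psi-b\Delta(\Psi/b)$, there is a divergence free $\Psi\in\cW_q$ with
\[ (\partial_t-\Delta)(\Psi/b)+\nabla\pi=(\partial_t-\Delta)X . \]
By \eqref{e:S}, $\cS X=X-\Psi/b=\cH\nabla\pi$. Hence $\cS$ is also bounded on $\cW_q$, independently of $a$.

{\bf Step 2}. We interpolate between these two bounds. Let $\|X\|_{s,q}\le1$, where $s=2\sigma$. The norm of $X$ in $L^q$ over a boundary strip of width $d$ is $O(d^s)$. This is because the strip is a union of boundedly many pieces, each of which leaves $D$ under a translation of length $O(d)$. Mollify $X$ at the parabolic scale $d$, using earlier times only, and cut it off in this strip. Differences at successive dyadic scales give
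\[ X=\sum_{d=1,\frac12,\frac14,\dots}X_d,\qquad\|X_d\|_{L^q}+d^2\|X_d\|_{\cW_q}\le Cd^s . \]
The functions $\cS X_d$ obey the same bounds. So their differences at parabolic distance $d'$ are at most $Cd^s\min(1,d'/d)$ in $L^q$. Summing over $d$, we get $\|\cS X\|_{s,q}\le C$, again independently of $a$.

{\bf Step 3}. We have $g\in\cW_2\subset L^q$, and \eqref{e:S} gives
\[ g=\cS\big((1-h/b)g\big)-\cS(R/b). \]
Since $\|1-h/b\|_{C^s}\le Ca^{1-s/\beta}$, we can fix $a$ so that $X\mapsto\cS((1-h/b)X)$ has norm at most $1/2$ on both $L^q$ and $N^s_q$. This choice of $a$ determines $T_0$. The Neumann series for $g$ converges in both spaces and gives the estimate.
\end{prf}

In the following theorem the smoothness of $h$ serves only to justify the computations. It does not enter the constants.

\begin{thrm}
\label{t:eps}
Let $h$ be smooth, and let $U$ be a strong solution on $[0,T]$ satisfying \eqref{e:K}. There is $\delta=\delta(K,\sigma)\in(0,1)$ such that the condition
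\begin{equation}
\label{e:small}
\int_0^T\big(1+\|\nabla_3v\|_2^2\big)\,dt\le\delta^2
\end{equation}
implies the following.
\begin{enumerate}
\item[(i)] $\|v(t)\|_\infty+\|m(v(t))\|_{C^\sigma}\le C(K,\tau_0)$ for $0<\tau_0\le t\le T$.
\item[(ii)] If $\|v(0)\|_\infty+\|v(0)\|_{V_1}+\|m(v(0))\|_{C^{2\sigma}}\le L$ and $TL^2\le\delta^2$, then $\|v(t)\|_\infty\le C(K,L)$ for $0\le t\le T$.
\end{enumerate}
\end{thrm}

\begin{prf}
We treat both cases together, in five steps. Until $\delta$ is fixed in Step 4, constants may depend on $K$ but not on $\delta$ or $L$. We assume $\delta^2\le T_0$. By \eqref{e:lad} and \eqref{e:small},
\begin{equation}
\label{e:L4}
\|[v]_2\|_{L^4}^2\le C\delta .
\end{equation}

{\bf Step 1}. We remove the pressure. Put $\langle v\rangle=\int\varrho v\,dz$, and let $g(x,t)$ solve
\[ g_t-\Delta g=-\nabla p_s\ \text{ in }D_T,\qquad g|_{\partial D}=0, \]
with $g(0)=\langle v(0)\rangle$ in case (i) and $g(0)=0$ in case (ii). Multiply \eqref{e:v} by $\varrho$ and integrate in $z$. This gives
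\[ (\partial_t-\Delta)(\langle v\rangle-g)=F_0-\nabla\langle\Theta\rangle, \]
\[ F_0=\int\big(\varrho'(wv-v_z)-\varrho\,\nabla\cdot(v\otimes v)-\varrho fv^\perp\big)\,dz . \]
We have $|F_0|\le C(1+[\nabla_3v]_2)(1+[v]_2)$, so $\|F_0\|_{L^{4/3}}+\|\langle\Theta\rangle\|_{L^2}\le C\delta$. In case (ii) the initial value contributes $\|\nabla e^{t\Delta}\langle v(0)\rangle\|_{L^2}\le C\sqrt T\,L\le C\delta$. The energy inequality for the heat equation therefore yields
\begin{equation}
\label{e:gen}
\sup_t\|g\|_2+\|g\|_{L^4}\le C,\qquad\|\nabla g\|_{L^2}\le C\delta .
\end{equation}
As $g$ does not depend on $z$, the difference $y=v-g$ satisfies
\begin{equation}
\label{e:y}
y_t-\Delta_3y+(\bv\cdot\nabla_3)y=-(v\cdot\nabla)g-fv^\perp-\nabla\Theta .
\end{equation}

Let $\gamma(\tau)=\|g\|_{L^\infty(D\times(\tau,T))}$. At the end of Step 3 we check that $\gamma(\tau)$ is finite for $\tau>0$, and also for $\tau=0$ in case (ii). In case (i), take $0<\tau<\tau+\ell<T$ and put
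\[ G=\gamma(\tau)+\frac1{\delta\ell},\qquad J=(\tau+\ell/2,T). \]
In case (ii), put $G=\gamma(0)+L+1/\delta$ and $J=(0,T)$.

{\bf Step 2}. We show that, for $\delta$ small,
\begin{equation}
\label{e:Lq}
\|[v]_4\|_{L^l(D\times J)}\le C\delta^{2/l}G^{1-4/l},\qquad8\le l\le q .
\end{equation}
We work at times where $|g|\le G$. For $\lambda\ge G$ put
\[ \xi=(|y|-\lambda)_+,\qquad\phi=\xi\,y/|y|,\qquad\cD=\nabla_3y:\nabla_3\phi . \]
Since $\xi\le|v|$, we have $\xi\in W$ and $\phi\in W^2$. Where $\xi>0$, the derivative of the map $y\mapsto\phi$ is symmetric with eigenvalues $1$ and $\xi/|y|$. Hence
\begin{equation}
\label{e:D}
|\nabla_3\xi|^2\le\cD,\qquad|\nabla_3\phi|^2\le\cD,\qquad\xi|\nabla_3y|^2\le|y|\cD .
\end{equation}
Test \eqref{e:y} with $\phi$. The transport term vanishes by \eqref{e:div}. The surface term $\alpha_1\int_{\Gamma_u}v\cdot\phi$ is non-negative, because $v\cdot y\ge0$ where $|y|\ge|g|$. Integrating the term with $\nabla\Theta$ by parts and using \eqref{e:D}, we get
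\[ \ddt\|\xi\|_2^2+\|\nabla_3\xi\|_2^2\le C\int_{\{\xi>0\}}\big(1+(1+|\nabla g|)|v|\xi\big). \]
Let $\xi_n$ correspond to $\lambda_n=2^nG$. Where $\xi_{n+1}>0$, we have $\xi_n\ge\lambda_n\ge1$ and $|v|\le3\xi_n$. Thus
\begin{equation}
\label{e:lev}
\ddt\|\xi_{n+1}\|_2^2+\|\nabla_3\xi_{n+1}\|_2^2\le C\int_D(1+|\nabla g|)[\xi_n]_2^2 .
\end{equation}

In case (i), let $t_n=\tau+(1-2^{-n})\ell/2$, and let $E_n$ be $E(\xi_n)$ on $[t_n,T]$. Then $E_n\le E_0\le C$. By \eqref{e:lad} and \eqref{e:gen}, the integral over $[t_n,T]$ of the right-hand side of \eqref{e:lev} is at most $C\delta E_n$. Average over starting times in $[t_n,t_{n+1}]$, and use $\xi_{n+1}^2\le\lambda_n^{-4/3}\xi_n^{10/3}$ with \eqref{e:sob}. Since $G\ge1/(\delta\ell)$, we obtain
\[ E_{n+1}\le C\delta E_n+C2^n\ell^{-1}\lambda_n^{-4/3}E_n^{5/3}\le C\delta E_n . \]
In case (ii) the same bound holds with $t_n=0$, because $\xi_n(0)=0$. Using \eqref{e:L4} for $n=0$, we conclude that
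\[ \|[\xi_n]_2\|_{L^4(D\times J)}^2\le C(C\delta)^{\max(n,1)}. \]
Finally,
\[ |v|\le\min(|v|,2G)+\sum_{n\ge0}\min(\xi_n,\lambda_n), \]
and every function with $0\le\psi\le\lambda$ satisfies $[\psi]_4^l\le C\lambda^{l-4}[\psi]_2^4$ for $8\le l\le q$. So the left-hand side of \eqref{e:Lq} is at most $C\sum_n(2^nG)^{1-4/l}(C\delta)^{2\max(n,1)/l}$. This proves \eqref{e:Lq} once $(C\delta)^{2/q}\le1/4$.

{\bf Step 3}. We estimate $g$ in a H\"older norm. Put
\[ R=\int_{-h}^0y\,dz=m(v)-hg,\qquad R_a=\int_{-h}^0\rho_ay\,dz . \]
Equation \eqref{e:y} can be written as $y_t-\Delta_3y=-\nabla\cdot(v\otimes v)-(wv)_z-fv^\perp-\nabla\Theta$. Multiply it by $\rho_a$ and integrate in $z$. No term arises on $\Gamma_u$ or $\Gamma_b$. We find that $R_a=0$ on $\partial D$ and
\begin{equation}
\label{e:Ra}
(\partial_t-\Delta)R_a=-\nabla\cdot\int v\otimes v\,dz+\nabla\cdot F_1+F_2+\nabla\cdot F_3+F_4,
\end{equation}
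where
\begin{gather*}
F_1=\int(1-\rho_a)\,v\otimes v\,dz,\qquad F_2=\int(\partial_z\rho_a)\,wv\,dz,\\
F_3=-\int(2\nabla\rho_a\otimes y+\rho_a\Theta\,\mathrm{Id})\,dz,\\
F_4=\int\big((\Delta_3\rho_a)y+(v\cdot\nabla\rho_a)v+\Theta\nabla\rho_a-\rho_afv^\perp\big)\,dz .
\end{gather*}
The integrands of $F_1$ and $F_2$ are supported in layers of thickness $4a$, where $|w|\le Ca^{1/2}[\nabla v]_2$. By \eqref{e:rho} and H\"older's inequality in $z$,
\begin{gather*}
|R-R_a|\le Ca^{1/2}[y]_2,\quad|F_1|\le Ca^{1/4}[v]_2[v]_4,\quad|F_2|\le Ca^{1/4}[\nabla v]_2[v]_4,\\
|F_3|\le Ca^{-2/\beta}(1+|g|+[v]_2),\qquad|F_4|\le Ca^{-2/\beta}(1+|g|+[v]_2^2).
\end{gather*}

Consider case (i). Choose $\zeta(t)\in[0,1]$ equal to $0$ for $t\le\tau+\ell/2$ and to $1$ for $t\ge\tau+\ell$, with $|\zeta'|\le C/\ell\le CG$. By \eqref{e:Ra}, $\zeta R=P+A_a+B_a$, where
\begin{gather*}
P=-\cH\nabla\cdot\Big(\zeta\int v\otimes v\,dz\Big),\qquad
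A_a=\zeta(R-R_a)+\cH\big(\nabla\cdot(\zeta F_1)+\zeta F_2\big),\\
B_a=\cH\big(\nabla\cdot(\zeta F_3)+\zeta F_4+\zeta'R_a\big).
\end{gather*}
We estimate these three terms by \eqref{e:heat} and \eqref{e:Lq}. By \eqref{e:exp}, $1-4/r+4/q=2\sigma$ and $2-4/r=1+\sigma$. Therefore
\begin{equation}
\label{e:P}
\|P\|_{2\sigma,q}\le C\|[v]_4\|_{L^{2r}(D\times J)}^2\le C\delta^{2/r}G^{1+\sigma}.
\end{equation}
Next,
\[ \|A_a\|_{L^q}\le Ca^{1/2}G+Ca^{1/4}\big(\|[v]_2\|_{L^4}+\|[\nabla v]_2\|_{L^2}\big)\|[v]_4\|_{L^q(D\times J)}\le Ca^{1/4}G . \]
Lastly, $\|[v]_2^2\|_{L^4(D\times J)}\le CG$ and $\|R_a\|_{L^4}\le C$, so
\[ \|B_a\|_{\frac12,\infty}\le C\big(\|\zeta F_3\|_{L^8}+\|\zeta F_4\|_{L^3}+\|\zeta'R_a\|_{L^3}\big)\le Ca^{-2/\beta}G . \]
The sum $A_a+B_a$ does not depend on $a$. Its differences at parabolic distance $d\le1$ are bounded in $L^q$ by $CG(a^{1/4}+d^{1/2}a^{-2/\beta})$. With $a=a_0d^{\beta/8}$, this is at most $CGd^{\beta/32}\le CGd^{2\sigma}$. Combining this with \eqref{e:P}, and using $G\ge1/\delta$ and $2/r\ge\sigma$, we get
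\[ \|\zeta R\|_{2\sigma,q}\le C\big(\delta^{2/r}G^{1+\sigma}+G\big)\le C\delta^\sigma G^{1+\sigma}. \]

Now apply Lemma~\ref{l:g} to $\zeta g-\cH(\zeta'g)$ and $\zeta R+h\cH(\zeta'g)$. Its hypotheses hold, since the heat operator maps the first field to $-\nabla(\zeta p_s)$, and $\zeta m(v)$ is solenoidal. Moreover $\|\cH(\zeta'g)\|_{\frac12,\infty}\le CG$ by \eqref{e:heat} and \eqref{e:gen}. Hence
\begin{equation}
\label{e:hol}
\|\zeta g\|_{\sigma,\infty}+\|\zeta R\|_{\sigma,\infty}\le C\delta^\sigma G^{1+\sigma}.
\end{equation}

In case (ii), take $\zeta=1$ and replace $R$ by $R-m_0$, where $m_0=m(v(0))$ is solenoidal. The initial value of $R_a$ produces two more terms. One is $e^{t\Delta}(R_a(0)-m_0)$, which is bounded by $CaL$ and is added to $A_a$. The other is $e^{t\Delta}m_0-m_0$. Its norm in $N^{2\sigma}_\infty$ is at most $CL$, because $m_0\in C^{2\sigma}(\overline D)$ vanishes on $\partial D$. As $L\le G$, \eqref{e:hol} holds again.

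The same decomposition shows that $\gamma$ is finite, without using Step 2. For a strong solution, $[v]_2$ and $g$ lie in $L^\infty(0,T;H_0^1(D))$, hence in $L^l$ for every finite $l$, and $[\nabla v]_2\in L^4$. So $P\in N^{2\sigma}_q$ and $\|R-R_a\|_{L^q}=O(a^{1/2})$. The norms of $F_1,F_3$ in $L^8$ and of $F_2,F_4$ in $L^3$ are $O(a^{-2/\beta})$. Moving $F_1$ and $F_2$ from $A_a$ to $B_a$, we see that $\zeta R$, or $R-m_0$ in case (ii), lies in $N^{2\sigma}_q$. By Lemma~\ref{l:g}, $\zeta g$ is bounded.

{\bf Step 4}. We close the estimate. In the plane, $\|X\|_\infty^{1+\sigma}\le C\|X\|_2^\sigma\|X\|_{C^\sigma}$. So \eqref{e:gen} and \eqref{e:hol} give
\[ \|\zeta g\|_{L^\infty}^{1+\sigma}\le C\delta^\sigma G^{1+\sigma}. \]
Fix $\delta$ so small that this implies $\|\zeta g\|_{L^\infty}\le G/2$. In case (ii) it follows that $\gamma(0)\le L+1/\delta$. In case (i) it follows that
\[ \gamma(\tau+\ell)\le\frac12\gamma(\tau)+\frac1{2\delta\ell}. \]
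Iterate this along the times $\frac{\tau_0}8(1+(3/4)^j)$, $j\ge0$. Since $\gamma(\tau_0/8)<\infty$, we get $\gamma(\tau_0/4)\le C/\tau_0$. Now \eqref{e:hol}, with $\tau=\ell=\tau_0/4$, bounds the H\"older norms of $g$ and of $m(v)=hg+R$ on $[\tau_0/2,T]$.

{\bf Step 5}. We bound $v$. In case (i), move the origin of time to $\tau_0/2$. In both cases $g$ is then parabolically $\sigma$-H\"older on the whole cylinder. Constants may now depend on $\tau_0$ or $L$.

Let $g_1=\cH((g\cdot\nabla)g)$. Its right-hand side is bounded in $L^2$, so $\|g_1\|_{\cW_2}+\|\nabla g_1\|_{L^4}\le C$. To bound $g_1$ at a point $(x,t)$, put $e=g(x,t)$ and write
\[ g_1(x,t)=\iint\Gamma\,((g-e)\cdot\nabla)g-\iint(e\cdot\nabla_{x'}\Gamma)\,g . \]
Here $\Gamma|g-e|\le Cd^{\sigma-2}$ is square integrable, and $\nabla_{x'}\Gamma$ is integrable. Hence $|g_1|\le C$.

By \eqref{e:y}, the field $y_1=y+g_1$ satisfies
\[ \partial_ty_1-\Delta_3y_1+(\bv\cdot\nabla_3)y_1=-(y\cdot\nabla)g+(v\cdot\nabla)g_1-fv^\perp-\nabla\Theta . \]
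Define $\xi,\phi,\cD$ as in Step 2 with $y_1$ in place of $y$, for $\lambda\ge1+\|g\|_{L^\infty}+\|g_1\|_{L^\infty}$. On $\{\xi>0\}$ we have $1+|y|+|v|\le C|y_1|$. Integration by parts and \eqref{e:D} give
\begin{align*}
-\int(y\cdot\nabla)g\cdot\phi&=\int g\cdot(y\cdot\nabla)\phi+\int(\nabla\cdot y_1-\nabla\cdot g_1)\,g\cdot\phi\\
&\le C\int_{\{\xi>0\}}\big(|y_1|\cD^{1/2}+|\nabla g_1||y_1|^2\big).
\end{align*}
The other terms are treated as in Step 2, and we arrive at
\[ \ddt\|\xi\|_2^2+\|\nabla_3\xi\|_2^2\le C\int_{\{\xi>0\}}(1+|\nabla g_1|)|y_1|^2 . \]
Lemma~\ref{l:dg}, with $\omega=C(1+|\nabla g_1|)\in L^4$, bounds $|y_1|$. This bounds $v=y_1+g-g_1$ on the interval stated in (i) or (ii).
\end{prf}

\section{Uniform Continuity and Global Well-Posedness}
\label{s:uc}

The energy inequality limits the number of intervals needed to achieve \eqref{e:small}. It says nothing about the shortest of them, and Theorem~\ref{t:eps} deteriorates as the length tends to zero. The bound on the time derivative supplies the missing uniform continuity of the dissipation integral. Put
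\[ \mu(I)=\int_I(1+\|\nabla_3v\|_2^2)\,dt,\qquad
\mathcal N(U)=\|U\|_\infty+\|U\|_V+\|m(v)\|_{C^{\sigma_0}} . \]

\begin{thrm}
\label{t:uc}
Let $h$ be smooth, and let $U$ be a strong solution on $[0,T]$ satisfying \eqref{e:K}. For $0<\tau\le1$ there is $C(K,\tau)$, independent of $T$, such that
\[ \mathcal N(U(t))\le C(K,\tau)\ \text{ for }t\in[\tau,T],\qquad\mu(I)\le C(K,\tau)|I|\ \text{ for }I\subset[\tau,T]. \]
\end{thrm}

\begin{prf}
Take $\delta=\delta(K,\sigma_0)$. Theorem~\ref{t:eps}(i) and Theorem~\ref{t:t}, each applied with the waiting time $\ell/2$, give a function $\Lambda$, depending on $K$, such that
\begin{equation}
\label{e:cycle}
\mu([t',t''])\le\delta^2,\quad t''-t'\ge\ell\quad\Longrightarrow\quad\mathcal N(U(t''))\le\Lambda(\ell).
\end{equation}
Fix $t\ge\tau$. Divide $[t-\tau,t]$ into consecutive intervals $I_1,\dots,I_n$ with $\mu(I_j)=\delta^2/2$ for $j<n$ and $\mu(I_n)\le\delta^2/2$. By \eqref{e:K}, $n\le n_0(K)$. So one of these intervals has length at least $\tau/n_0$. If it is $I_n$, then \eqref{e:cycle} bounds $\mathcal N(U(t))$.

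Suppose instead that $|I_j|\ge\ell$ for some $j<n$. Since $\mu(I_j\cup I_{j+1})\le\delta^2$, \eqref{e:cycle} gives $\mathcal N(U)\le\Lambda(\ell)$ on all of $I_{j+1}$. If $j+1=n$, we are done. Otherwise
\[ \delta^2/2=\mu(I_{j+1})\le\big(1+\Lambda(\ell)^2\big)|I_{j+1}|, \]
which bounds $|I_{j+1}|$ from below in terms of $K$ and $\ell$. Starting from $\ell=\tau/n_0$, we reach $I_n$ in at most $n_0$ steps. This proves the first estimate, and the second follows from it.
\end{prf}

We can now prove the main result. The phase space is
\[ \mathcal X=\{(v,\theta)\in V\cap L^\infty(\Omega)^3:\ m(v)\in C^s(\overline D)\text{ for some }s>0\}. \]
It contains every H\"older continuous element of $V$.

\begin{thrm}
\label{t:main}
Suppose that $h$ satisfies \eqref{e:h} and $Q\in L^\infty(\Omega)$. For every $U_0\in\mathcal X$, the system \eqref{e:bc}--\eqref{e:t} has a unique solution on $[0,\infty)$ that starts from $U_0$ and is a bounded solution on each finite interval. It has the following properties.
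\begin{enumerate}
\item $U$ is bounded on $\Omega\times(0,\infty)$, in terms of $s$ and $\|U_0\|_\infty+\|U_0\|_V+\|m(v_0)\|_{C^s}$.
\item $U\in C((0,\infty);V)$ and $U_t\in L^2_{\rm loc}((0,\infty);V)$. For each $\tau>0$, both $\mathcal N(U)$ and $\|U_t\|_2$ are bounded on $[\tau,\infty)$. In particular, $U(t)\in\mathcal X$ for all $t$.
\item The solution depends on the data as in \eqref{e:lip}.
\item There is a structural $R_*$ such that $\mathcal N(U(t))\le R_*$ after a time depending only on a bound for $\|v_0\|_2+\|\theta_0\|_\infty$.
\end{enumerate}
\end{thrm}

\begin{prf}
Choose $\sigma\le\sigma_0$ and $L\ge1$ with $\|U_0\|_\infty+\|U_0\|_V+\|m(v_0)\|_{C^{2\sigma}}\le L$.

{\bf Step 1}. Assume first that the hypotheses of Theorem~\ref{t:loc} hold. By Lemma~\ref{l:basic} and Theorem~\ref{t:uc}, $\|U\|_V$ cannot blow up, so the strong solution is global. The same two results bound $\mathcal N(U)$ on $[\tau,\infty)$ and give statement 4.

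It remains to bound $v$ near $t=0$. Let $\delta=\delta(K,\sigma)$, and let $T$ be the largest time with $\mu([0,T])\le\delta^2$ and $TL^2\le\delta^2$. By Theorem~\ref{t:eps}(ii), $|v|\le C(L)$ on $[0,T]$. If $TL^2<\delta^2$, then \eqref{e:en} and \eqref{e:dual} give
\[ \delta^2=\mu([0,T])\le CT+\|v_0\|_2^2-\|v(T)\|_2^2\le CT+2\langle v_0-v(T),v_0\rangle\le C\sqrt T, \]
with $C=C(L)$. So $T$ is bounded below in terms of $L$ and $\sigma$. Theorem~\ref{t:uc} covers the later times, and statement 1 follows.

{\bf Step 2}. Now let $h$ satisfy only \eqref{e:h}. There are smooth depths $h_n\le h$ that converge uniformly to $h$, are bounded in $C^\beta$, and have zero normal derivative on $\partial D$. To obtain them, compose $h_a-2a$ with a smooth, uniformly Lipschitz map of $\overline D$ that is close to the identity and constant along the normals near $\partial D$.

In the corresponding basins $\Omega_n\subset\Omega$, replace $\alpha_1$ by $\alpha_1+1/n$ and take the data
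\[ \big(\lambda_nv_0(x,\lambda_nz),\ \theta_0|_{\Omega_n}\big),\qquad\lambda_n=\max(h/h_n)\to1 . \]
They have transport $m(v_0)$, and their norms are at most $CL$. So the bounds of Step 1, of \eqref{e:dual} and of Theorem~\ref{t:t} hold for the solutions $U_n$ uniformly in $n$.

Extend $U_n$ and $\nabla_3U_n$ by zero to $\Omega$. The $U_n$ are bounded in $H^1$ on every compact subset of $\Omega\times(0,\infty)$ for large $n$. Hence a subsequence converges a.e. and boundedly to some $U$. Also $\nabla_3U_n\to\nabla_3U$ and $\bv_n\to\bv$ weakly in $L^2(\Omega\times(0,T))$ for each $T$, and $U\in L^2(0,T;V)$.

We may therefore pass to the limit in the weak formulation, integrated in time and including the initial value. This works for every $\eta\in H^1(\Omega)$ and every $\phi\in V_1$ that vanishes near $\Gamma_b$, and such $\phi$ are dense in $V_1$. Since $|\bv||U|\in L^2$, the limit equations give $U_t\in L^2(0,T;V')$. Thus $U$ is a bounded solution with $U(0)=U_0$. The bounds pass to the limit, and the remaining claims are Theorems~\ref{t:uniq} and~\ref{t:t}.
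\end{prf}

\section{Dimensions of the Global Attractor}
\label{s:dim}

Theorem~\ref{t:main} defines a semigroup $S(t)$ on $\mathcal X$. As in \cite{J15}, we use the squeezing criterion of Ladyzhenskaya \cite{L82}.

\begin{thrm}
\label{t:lady}
Let $\mathcal M$ be a compact subset of a Hilbert space, and let $\mathcal L$ be a Lipschitz map of $\mathcal M$ onto itself. Suppose that, for some orthogonal projector $\Pi$ of finite rank,
\[ \|(I-\Pi)(\mathcal Lx_1-\mathcal Lx_2)\|\le\tfrac12\|x_1-x_2\|,\qquad x_1,x_2\in\mathcal M . \]
Then $\mathcal M$ has finite fractal dimension, and hence finite Hausdorff dimension.
\end{thrm}

\begin{thrm}
\label{t:dim}
Under the hypotheses of Theorem~\ref{t:main}, there is a set $\A\subset\mathcal X$, compact in $V$, such that $S(t)\A=\A$ for all $t\ge0$. It attracts, in the norm of $V$, every subset of $\mathcal X$ on which $\|v\|_2+\|\theta\|_\infty$ is bounded. Its Hausdorff and fractal dimensions in $V$ are finite.
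\end{thrm}

\begin{prf}
{\bf Step 1}. The set $\B=\{U\in V:\mathcal N(U)\le R_*\}$ lies in $\mathcal X$ and is compact in $H$. It absorbs the sets in the statement, including itself. By Theorems~\ref{t:main} and~\ref{t:uniq}, each $S(t)$ is Lipschitz on $\B$ in the norm of $H$. For large $t_1$, the $H$-closure $\B_1$ of $\bigcup_{t\ge t_1}S(t)\B$ is thus a compact, positively invariant, absorbing subset of $\B$. It follows that $\A=\bigcap_{t\ge0}S(t)\B_1$ is compact, invariant and attracting in $H$.

{\bf Step 2}. We pass from $H$ to $V$. Let $Z$ be the difference of two solutions starting in $S(1)\B_1$. By Theorem~\ref{t:t}, $\|Z(t)-Z(0)\|_V\le C\sqrt t$ for $t\le1$. Average over $t\in(0,\tau)$ and use \eqref{e:lip} to get
\[ \|Z(0)\|_V\le C\tau^{-1/2}\|Z(0)\|_2+C\tau^{1/2},\qquad0<\tau\le1 . \]
Optimizing in $\tau$ gives $\|Z(0)\|_V\le C\|Z(0)\|_2^{1/2}$. Hence $\A$ is compact and attracting in $V$, and its fractal dimension in $V$ is at most twice its fractal dimension in $H$.

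{\bf Step 3}. We prove squeezing in the space of short trajectories \cite{MP}. Let $\mathcal M\subset L^2(0,1;H)$ be the compact set of trajectories starting in $\A$, and let $\mathcal L$ be the shift by one unit of time. For the difference $Z=U^1-U^2$ of two such trajectories, \eqref{e:lip} gives
\begin{equation}
\label{e:traj}
\|Z(1)\|_2^2+\int_1^2\|Z\|_V^2\,dt\le C\int_0^1\|Z\|_2^2\,dt .
\end{equation}
So $\mathcal L$ is Lipschitz, and it maps $\mathcal M$ onto itself because $\A$ is invariant.

The space $\mathcal Y=V\cap W^{1,\infty}(\Omega)^3$ is dense in $H$. This is clear for the temperature. Given $v\in V_1$, take $\phi_n\in C_c^\infty(\Omega)^2$ and divergence free $m_n\in C_c^\infty(D)^2$ that converge in $L^2$ to $v$ and $m(v)$. Then the smooth fields $\phi_n+\varrho\,(m_n-m(\phi_n))$ lie in $V_1$ and converge to $v$ in $L^2$.

The nonlinear terms in the equation for $Z=(u,\eta)$ are the divergence of $\bu\otimes U^1+\bv^2\otimes Z$. Since $\A$ is bounded in $V$, this tensor has $L^1(\Omega)$ norm at most $C\|Z\|_V$. Hence $\|Z_t\|_{\mathcal Y'}\le C\|Z\|_V$. By \eqref{e:traj}, the quotients
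\[ \frac{\mathcal Lx_1-\mathcal Lx_2}{\|x_1-x_2\|_{L^2(0,1;H)}},\qquad x_1\ne x_2\in\mathcal M, \]
form a bounded set in $L^2(0,1;V)\cap H^1(0,1;\mathcal Y')$. By the Aubin--Lions lemma, this set is relatively compact in $L^2(0,1;H)$. It therefore lies within distance $1/2$ of a finite dimensional subspace, and Theorem~\ref{t:lady} shows that $\mathcal M$ has finite fractal dimension. Finally, by \eqref{e:traj}, evaluation at $t=1$ is a Lipschitz map of $\mathcal M$ onto $\A\subset H$. With Step 2, this completes the proof.
\end{prf}

\end{document}
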